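\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HK}{\mathcal{H}(K)}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The number of measurements in hybrid imaging]{Runge approximation on staggered slabs and the number of measurements in hybrid imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many solutions of a second order elliptic equation in dimension $d\ge2$ are needed to enforce a non-vanishing constraint. Under the usual assumptions for unique continuation, we show that there are always $d+1$ solutions whose Jacobian has maximal rank in the whole domain. The previous bound, due to Alberti and Capdeboscq, was $2d$ at best. More generally, $n+1$ solutions suffice for every first order constraint with $n$ components, and for each $n\le d$ there is such a constraint for which $n$ do not. We also find the exact number of solutions from which the constraint holds generically, and almost surely. It is $n+[d/\alpha]$ for the class of all constraints of H\"older exponent $\alpha$, and $d+n$ for the three standard constraints of hybrid imaging.
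\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^d$, $d\ge2$, be a smooth bounded domain. This paper is about the real solutions of
\begin{equation}\label{eq:PDE}
Lu:=-\dv(a\nabla u+bu)+c\cdot\nabla u+qu=0\quad\text{in }\Omega .
\end{equation}
The coefficients are real and bounded, and $a\xi\cdot\xi\ge\lambda|\xi|^2$ for some $\lambda>0$ and all $\xi\in\R^d$. Their regularity is described by an integer $\ell\ge0$ and by $\alpha\in(0,1)$. If $\ell\ge1$ we require
\[
a,b\in C^{\ell-1,\alpha},\qquad c,q\in W^{\ell-1,\infty},
\]
so that solutions are locally of class $C^{\ell,\alpha}$. If $\ell=0$ nothing more is required, and $\alpha$ is any exponent for which solutions are locally of class $C^{0,\alpha}$, such as that of De Giorgi, Nash and Moser. We take the coefficients to be defined, with these properties, on all of $\R^d$. Since $\Omega$ is smooth, this is no restriction.

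In hybrid imaging, the coefficients of $L$ are recovered from internal data involving a few solutions, each of which costs one experiment. The reconstruction formulae require the solutions to satisfy non-degeneracy conditions \cite{ACbook,BU}. The model case is the following: given a compact set $K\subseteq\overline\Omega$, for which $N$ are there solutions of \eqref{eq:PDE} with
\begin{equation}\label{eq:jac}
\rank(\nabla u_1,\dots,\nabla u_N)=d\quad\text{at every point of }K\,?
\end{equation}

For the conductivity equation in the plane, two solutions are enough \cite{AN}. For smooth isotropic conductivities, complex geometrical optics solutions give $N=d$ in even dimensions and $N=d+1$ in odd dimensions \cite{MB}. Neither method applies to anisotropic equations with $d\ge3$. There the available tool is the Runge approximation \cite{Lax,Mal}, which yields \eqref{eq:jac} in small balls \cite{BU}, hence in $K$ with a large number of solutions.

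Alberti and Capdeboscq \cite{AC} reduced this number with the Whitney projection argument of Greene and Wu \cite{GW}; a related argument appears in \cite{CLR}. For a constraint with $n$ components, they proved that the admissible families of $[(d+n)/\alpha]$ solutions form an open and dense set, where $[\,\cdot\,]$ is the integer part. For \eqref{eq:jac} this number is $[2d/\alpha]$. Capdeboscq and Dai \cite{CD} extended the result to piecewise regular coefficients, with slightly more solutions. Alberti \cite{Al} showed that a larger number of random boundary values succeed with high probability, with a quantitative lower bound. To our knowledge, no bound below $2d$ was available for general operators.

We treat existence and genericity separately, and show that they have different thresholds. For \eqref{eq:jac}, with $K\subseteq\Omega$, $b$ Lipschitz and the assumptions on $a$ used in \cite{AC} for unique continuation, the outcome is as follows.
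\begin{itemize}
\item If $d+1\le N<2d$, the admissible families form a non-empty open set, which is not dense.
\item If $N\ge2d$, they form an open and dense set, whatever the value of $\alpha$. When the Dirichlet problem is well posed, Gaussian boundary values succeed with probability one.
\end{itemize}
The existence statement also holds for $K=\overline\Omega$, and without the extra assumption on $b$. For arbitrary constraints we replace $[(d+n)/\alpha]$ with $n+[d/\alpha]$, and prove that this number is optimal.

Since density fails below $2d$, the bound $d+1$ cannot come from a generic choice. We show instead that the value and the gradient of a solution can be prescribed, up to a small error, everywhere except in the narrow gaps of a stack of thin slabs. Different solutions are given disjoint gaps. At each point at most one solution is then out of control, and one spare solution makes up for it. Two ingredients are borrowed from topology. Staggered families of this kind are classical in dimension theory \cite{Os}. The corrugation of the slabs (Lemma~\ref{lem:corr}) is an explicit first order case of the holonomic approximation theorem of Eliashberg and Mishachev \cite{EM}. The idea of controlling one component of a map at a time, and only where it is needed, goes back to the removal of singularities of Gromov and Eliashberg \cite{Gr}.

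The results are stated in section~\ref{sec:main}, together with the questions that remain open. Section~\ref{sec:runge} contains the approximation result on slabs. The three theorems are proved in sections~\ref{sec:exist}, \ref{sec:general} and~\ref{sec:standard}.

\section{Main results}\label{sec:main}

We use the framework of \cite{AC}. Let $K\subseteq\overline\Omega$ be the closure of a non-empty smooth open set, and let
\[
\HK=\{u\in C^{\ell,\alpha}(K)\cap H^1(\Omega):Lu=0\text{ in }\Omega\},
\]
with the sum of the two norms. A \emph{constraint} is a continuous linear map
\[
\zeta\colon C^{\ell,\alpha}(K)\to C^{0,\alpha}(K)^n,\qquad n\ge1.
\]
Its values are row vectors. For $u=(u_1,\dots,u_N)\in\HK^N$, we write $Z_u(x)$ for the $N\times n$ matrix with rows $\zeta(u_1)(x),\dots,\zeta(u_N)(x)$.

\begin{defn}
The \emph{candidate set} $\mathcal C(K)$ consists of the points $x\in K$ such that $\{\zeta(v)(x):v\in\HK\}=\R^n$. The \emph{admissible set} for $N$ solutions is
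\[
\E_N(K)=\{u\in\HK^N:\rank Z_u(x)=n\text{ for all }x\in K\}.
\]
\end{defn}

The set $\E_N(K)$ is always open, because $Z_u(x)$ is continuous in $(u,x)$ and $K$ is compact. It is empty if $N<n$ or if $\mathcal C(K)\ne K$.

\begin{defn}
Set $Ju=u$ if $\ell=0$, and $Ju=(u,\nabla u)$ if $\ell=1$. A constraint is \emph{of first order} if $\ell\le1$ and $\zeta(u)(x)=Ju(x)A(x)$, where $A\in C^{0,\alpha}(K;\R^{(1+\ell d)\times n})$ has rank $n$ at every point.
\end{defn}

\begin{example}\label{ex}
The three standard constraints, whose applications are described in \cite{AC,ACbook}, are of first order:
\begin{itemize}
\item $\zeta(u)=u$, with $n=1$ (no common zeros);
\item $\zeta(u)=\nabla u$, with $n=d$ (the Jacobian);
\item $\zeta(u)=(u,\nabla u)$, with $n=d+1$ (the augmented Jacobian).
\end{itemize}
\end{example}

The following hypothesis is the one under which $\mathcal C(K)=K$ is verified in \cite{AC} for these examples:
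\begin{equation}\label{eq:U}
a\text{ is symmetric and, if }d\ge3,\text{ Lipschitz continuous.}
\end{equation}
Our first result concerns existence.

\begin{thm}\label{thm:exist}
Assume \eqref{eq:U}, and let $\zeta$ be of first order. Then $\E_N(K)$ is a non-empty open set for every $N\ge n+1$.

The bound is optimal in the following sense.
\begin{enumerate}
\item If $\zeta(u)=u$ and $L=-\Delta-k^2$ with $k$ large, then $\E_1(K)=\emptyset$.
\item Let $\ell=1$. For every $L$ and every $n\in\{1,\dots,d\}$, there are $K\subseteq\Omega$ and a first order constraint with $n$ components such that $\E_n(K)=\emptyset$.
\end{enumerate}
\end{thm}

\begin{rem}
The three standard constraints can thus be met on $\overline\Omega$ with $2$, $d+1$ and $d+2$ solutions, where \cite{AC} uses at least $d+1$, $2d$ and $2d+1$. In particular, \eqref{eq:PDE} has a complex valued solution with no zeros, and every Lipschitz Riemannian metric on $\overline\Omega$ admits a harmonic immersion into $\R^{d+1}$.
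\end{rem}

The second result is the optimal form of the main theorem of \cite{AC}.

\begin{thm}\label{thm:general}
Let $\zeta$ be any constraint with $\mathcal C(K)=K$. Then $\E_N(K)$ is open and dense in $\HK^N$ for every $N\ge n+[d/\alpha]$.

Conversely, for $L=-\Delta$ and any $d$, $K$, $\ell$, $\alpha$ and $n$, there is a constraint with $\mathcal C(K)=K$ such that $\E_N(K)=\emptyset$ for every $N<n+[d/\alpha]$.
\end{thm}

The gain over $[(d+n)/\alpha]$ is at least $[n/\alpha]-n$. For the standard constraints, the dependence on $\alpha$ can be removed altogether.

\begin{thm}\label{thm:standard}
Assume \eqref{eq:U}, $\ell=1$ and $K\subseteq\Omega$. Let $\zeta$ be one of the constraints of Example~\ref{ex}; if $\zeta(u)=\nabla u$, assume also that $b$ is Lipschitz continuous. Then $\E_N(K)$ is dense in $\HK^N$ if and only if $N\ge d+n$.
\end{thm}

We now turn to boundary values. Suppose that $K\subseteq\Omega$, and that for each $g\in H^{1/2}(\partial\Omega)$ there is exactly one solution $u^g\in H^1(\Omega)$ of \eqref{eq:PDE} with trace $g$. By interior regularity and the open mapping theorem, $g\mapsto u^g$ is an isomorphism onto $\HK$. The three theorems therefore apply to boundary values as they stand. They also have a probabilistic version, which answers a question raised in \cite{AC}. Let $(\varphi_k)$ be an orthonormal basis of $H^{1/2}(\partial\Omega)$, take $s_k>0$ with $\sum_ks_k^2<\infty$, and set
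\[
g_j=\sum_{k\ge1}s_k\xi_{jk}\varphi_k,\qquad j=1,\dots,N,
\]
where the $\xi_{jk}$ are independent standard Gaussian variables.

\begin{cor}\label{cor:random}
In this setting, let $P_N$ be the probability that $(u^{g_1},\dots,u^{g_N})\in\E_N(K)$.
\begin{enumerate}
\item Under the assumptions of Theorem~\ref{thm:exist}, $P_N>0$ for $N\ge n+1$.
\item If $\mathcal C(K)=K$, then $P_N=1$ for $N\ge n+[d/\alpha]$.
\item Under the assumptions of Theorem~\ref{thm:standard}, $P_N=1$ if and only if $N\ge d+n$.
\end{enumerate}
\end{cor}

The proof is given at the end of section~\ref{sec:standard}.

\subsection*{Future perspectives}
For the Jacobian, Theorem~\ref{thm:exist} shows that the least number of solutions is $d$ or $d+1$. We have not been able to decide whether $d$ solutions always suffice when $d\ge3$: the examples in Theorem~\ref{thm:exist} concern other constraints. The same gap of one remains for the augmented Jacobian. Our $n+1$ solutions depend on the coefficients, and we have no lower bound for $P_{n+1}$. It would also be of interest to extend Theorem~\ref{thm:exist} to constraints involving second derivatives, such as those of \cite{BU}, and to systems.

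\section{The Runge approximation property on staggered slabs}\label{sec:runge}

In this section $\ell\in\{0,1\}$ and \eqref{eq:U} holds. Our goal is the following statement, in which no compatibility is required between the prescribed values and the prescribed gradients.

\begin{prop}\label{prop:stagger}
Let $\sigma_1,\dots,\sigma_N\colon\overline\Omega\to\R^{1+\ell d}$ be continuous, and let $\eps>0$. There are solutions $u_1,\dots,u_N$ of $Lu=0$ in a neighbourhood of $\overline\Omega$ such that, for every $x\in\overline\Omega$, the inequality
\[
|Ju_j(x)-\sigma_j(x)|<\eps
\]
holds for all indices $j$ but at most one.
\end{prop}

We write
\[
\B(u,\phi)=\int(a\nabla u+bu)\cdot\nabla\phi+(c\cdot\nabla u+qu)\phi
\]
for the bilinear form of $L$. The adjoint operator is $L^*\phi=-\dv(a\nabla\phi+c\phi)+b\cdot\nabla\phi+q\phi$. Two known facts will be used.

The first is unique continuation: a weak solution of $L^*\phi=0$ in a connected open set that vanishes in a ball vanishes identically. Under \eqref{eq:U}, this is proved in \cite{Ales} for $d=2$ and in \cite{KT} for $d\ge3$.

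The second is the interior estimate \cite[Theorems~8.17 and~8.32, Corollary~8.36]{GT}, in rescaled form. If $Lw=\dv F+g$ in a ball $B$ of radius $r\le1$, then in the concentric ball of radius $r/2$
\begin{multline}\label{eq:interior}
|w|+\ell r|\nabla w|\le C\bigl(r^{-d/2}\|w\|_{L^2(B)}+r\|F\|_{L^\infty(B)}\\
+\ell r^{1+\alpha}[F]_{C^{0,\alpha}(B)}+r^2\|g\|_{L^\infty(B)}\bigr).
\end{multline}
Terms with a factor $\ell$ are omitted when $\ell=0$. When $\ell=1$, the right-hand side also bounds $r^{1+\alpha}[\nabla w]_{C^{0,\alpha}}$ in the smaller ball.

The next lemma is the theorem of Lax and Malgrange \cite{Lax,Mal}. We include a proof, since we do not assume that the Dirichlet problem is well posed.

\begin{lem}\label{lem:runge}
Let $E\subseteq\R^d$ be compact with connected complement, and let $Lv=0$ in a neighbourhood of $E$. There are solutions $u_k$ in a neighbourhood of $E\cup\overline\Omega$ such that $Ju_k\to Jv$ locally uniformly in the interior of $E$.
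\end{lem}

\begin{proof}
Let $B$ be an open ball containing $E\cup\overline\Omega$, and consider $L\colon H^1(B)\to H^{-1}(B)$. By the Fredholm alternative, $L(H^1_0(B))$ is closed and has finite codimension, so $L$ has closed range. By \eqref{eq:interior}, it is enough to show that $v$ lies in the closure of $\ker L$ in $L^2(E)$.

Let $g\in L^2(E)$ be orthogonal to $\ker L$. The closed range theorem provides $\phi\in H^1_0(B)$ such that $\int_Egu=\B(u,\phi)$ for all $u\in H^1(B)$. Extended by zero, $\phi$ solves $L^*\phi=0$ in $\R^d\setminus E$, and so it vanishes there by unique continuation. Taking $u=\chi v$, with a cut-off function $\chi$ equal to $1$ near $E$, we find $\int_Egv=\B(v,\phi)=0$.
\end{proof}

Write $x=(x',x_d)$. We call \emph{height function} any $\rho(x)=x_d+\psi(x')$, where $\psi$ is smooth and bounded together with all its derivatives. In a thin slab between two level sets of $\rho$, every smooth function is close to a solution.

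\begin{lem}\label{lem:slab}
Let $\rho$ be a height function and $\theta\in(0,1/2)$. There are $h_0,C>0$ with the following property. For all $h\in(0,h_0]$, $t\in\R$ and $f\in C_c^\infty(\R^d)$, there is a solution of $Lv=0$ in $S=\{t<\rho<t+h\}$ such that
\[
|Jv-Jf|\le Ch^\alpha\|f\|_{C^2(\R^d)}\quad\text{in }\{t+\theta h\le\rho\le t+h-\theta h\}.
\]
\end{lem}

\begin{proof}
We may assume that $\|f\|_{C^2}=1$. In this proof $\|\cdot\|$ is the norm of $L^2(S)$. Each vertical line meets $S$ in a segment of length $h$, so
\begin{equation}\label{eq:poincare}
\|z\|\le h\|\nabla z\|,\qquad z\in H^1_0(S).
\end{equation}
Hence $\B$ is coercive on $H_0^1(S)$ for small $h$. Set $F=a\nabla f+bf$ and $g=c\cdot\nabla f+qf$, and let $w\in H^1_0(S)$ solve $Lw=\dv F-g$. Then $v=f+w$ solves $Lv=0$ in $S$.

Fix $x_0$ with $t+\theta h\le\rho(x_0)\le t+h-\theta h$. Let $F_0=F$ if $\ell=0$, and $F_0=F-F(x_0)$ if $\ell=1$. In both cases $|F_0(x)|\le C|x-x_0|^{\ell\alpha}$. For $\kappa\in(0,1]$, set
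\[
\eta=e^{-\kappa|x-x_0|/h},\qquad z=\eta w,\qquad Y=z\nabla\eta/\eta .
\]
Then $\eta\nabla w=\nabla z-Y$ and $\nabla(\eta^2w)=\eta(\nabla z+Y)$, while $\|Y\|\le\kappa\|\nabla z\|$ by \eqref{eq:poincare}. We test the equation for $w$ with $\eta^2w$. This function belongs to $W^{1,1}_0(S)$, so its gradient has zero integral and $F$ may be replaced with $F_0$. We obtain
\[
(\lambda-C\kappa-Ch)\|\nabla z\|^2\le\B(w,\eta^2w)\le\bigl(2\|\eta F_0\|+h\|\eta g\|\bigr)\|\nabla z\|,
\]
with $C$ depending only on $L$. Fix $\kappa$ and $h_0$ so that the first factor is at least $\lambda/2$. Since $\|\eta F_0\|\le Ch^{d/2+\ell\alpha}$ and $\|\eta g\|\le Ch^{d/2}$, \eqref{eq:poincare} gives
\[
\|\eta w\|\le Ch^{d/2+1+\ell\alpha}.
\]
The ball with centre $x_0$ and radius $\theta h/\|\nabla\rho\|_\infty$ lies in $S$, and $\eta\ge e^{-1}$ on it. Applying \eqref{eq:interior} in this ball to $Lw=\dv F_0-g$ yields
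\[
|w(x_0)|+\ell h|\nabla w(x_0)|\le Ch^{1+\ell\alpha}.
\]
All constants are independent of $x_0$, $t$ and $h$, and the result follows.
\end{proof}

In a thin slab, the derivative of a function across the slab can be changed at will with little effect on its values. The next lemma shows that, if the slabs are corrugated, this freedom is enough to prescribe the whole gradient.

\begin{lem}\label{lem:corr}
Let $\phi_j\in C_c^\infty(\R^d)$ and $\omega_j\in C_c^\infty(\R^d;\R^d)$ for $j=1,\dots,N$, and let $\eps>0$. There are a height function $\rho$ and functions $f_j,\mu_j\in C_c^\infty(\R^d)$ such that
\[
|f_j-\phi_j|<\eps,\qquad|\nabla f_j+\mu_j\nabla\rho-\omega_j|<\eps,\qquad j=1,\dots,N.
\]
\end{lem}

\begin{proof}
Write $\omega_j-\nabla\phi_j=\sum_{i=1}^dg_{ji}e_i$. We start from $\rho=x_d$, $f_j=\phi_j$ and $\mu_j=g_{jd}$, so that $\nabla f_j+\mu_j\nabla\rho=\nabla\phi_j+g_{jd}e_d$. The missing terms $g_{ji}e_i$ are added for $i=1,\dots,d-1$ in turn. At step $i$, given $M,k\ge1$, set
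\begin{align*}
\tilde\rho&=\rho+\tfrac Mk\sin(kx_i),\\
\tilde\mu_j&=\mu_j+\tfrac2Mg_{ji}\cos(kx_i),\\
\tilde f_j&=f_j-\tfrac Mk\mu_j\sin(kx_i)-\tfrac1{2k}g_{ji}\sin(2kx_i).
\end{align*}
Since $2\cos^2s-\cos2s=1$, we have
\begin{multline*}
\nabla\tilde f_j+\tilde\mu_j\nabla\tilde\rho=\nabla f_j+\mu_j\nabla\rho+g_{ji}e_i\\
+\tfrac2Mg_{ji}\cos(kx_i)\nabla\rho-\tfrac Mk\sin(kx_i)\nabla\mu_j-\tfrac1{2k}\sin(2kx_i)\nabla g_{ji}.
\end{multline*}
Choose first $M$ and then $k$ so large that, for all $j$, both the second line and $\tilde f_j-f_j$ are smaller than $\eps/d$. The function $\tilde\rho$ is a height function, and it does not depend on $j$. After $d-1$ steps the lemma is proved.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stagger}]
By approximation, we may assume that $\sigma_j\in C_c^\infty(\R^d)$. Write $\sigma_j=(\phi_j,\omega_j)$ if $\ell=1$; if $\ell=0$, let $\phi_j=\sigma_j$ and $\omega_j=0$. Let $\rho$, $f_j$ and $\mu_j$ be given by Lemma~\ref{lem:corr}, with $\eps/8$ in place of $\eps$. Set $\theta=1/(5N)$ and, for $h\in(0,1]$,
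\[
T_j=\{(m+j/N)h:m\in\mathbb Z\},\qquad j=1,\dots,N.
\]

\emph{Step 1: solutions in the slabs.} Let $T_j'$ be the finite set of those $t\in T_j$ for which $S_t=\{t<\rho<t+h\}$ meets $\overline\Omega$. For $t\in T_j'$, define
\[
f_{j,t}=f_j+(\rho-t)\mu_j .
\]
The $C^2$ norms of these functions are bounded independently of $h$ and $t$. In $S_t$ we have $f_{j,t}=f_j+O(h)$ and $\nabla f_{j,t}=\nabla f_j+\mu_j\nabla\rho+O(h)$. We apply Lemma~\ref{lem:slab} to $f_{j,t}$ in each of the disjoint slabs $S_t$, $t\in T'_j$. For a small $h$, now fixed, we obtain a solution $v_j$ in their union such that $|Jv_j-\sigma_j|<\eps/2$ in
\[
E_j=\bigcup_{t\in T_j'}\{x:|x'|\le R,\ t+\theta h\le\rho(x)\le t+h-\theta h\}.
\]
Here $R$ is chosen so that $|x'|<R$ in $\overline\Omega$.

\emph{Step 2: global solutions.} The map $x\mapsto(x',\rho(x))$ is a homeomorphism of $\R^d$. It sends $E_j$ to a finite stack of disjoint closed cylinders, so $\R^d\setminus E_j$ is connected. Let
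\[
G_j=\{x:\dist(\rho(x),T_j)<2\theta h\}.
\]
The compact set $\overline\Omega\setminus G_j$ lies in the interior of $E_j$. By Lemma~\ref{lem:runge}, there is a solution $u_j$ near $\overline\Omega$ with $|Ju_j-\sigma_j|<\eps$ in $\overline\Omega\setminus G_j$.

\emph{Step 3: the gaps are disjoint.} If $i\ne j$, then $\dist(T_i,T_j)\ge h/N=5\theta h$. Hence $G_i\cap G_j=\emptyset$, and each point belongs to at most one of the sets $G_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

\emph{Step 1: $n+1$ solutions suffice.} Consider the row vectors $\xi_j=e_j\in\R^n$, $j\le n$, and $\xi_{n+1}=e_1+\dots+e_n$. Any $n$ of them are linearly independent. There is therefore $\delta>0$ such that any $n$ of them remain independent when each is moved by at most $\delta$. Define
\[
\sigma_j=\xi_j(A^TA)^{-1}A^T\quad\text{in }K,\qquad j=1,\dots,n+1,
\]
so that $\sigma_jA=\xi_j$, and extend $\sigma_j$ continuously to $\overline\Omega$. Apply Proposition~\ref{prop:stagger} with $\eps=\delta/\max_K\|A\|$. The resulting solutions belong to $\HK$. At each $x\in K$, we have $|\zeta(u_j)(x)-\xi_j|\le\delta$ for at least $n$ indices $j$. Hence $(u_1,\dots,u_{n+1})\in\E_{n+1}(K)$. Adding further solutions does not lower the rank.

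\emph{Step 2: proof of (1).} For large $k$, the interior of $K$ contains a closed ball $\overline B$ whose first Dirichlet eigenvalue is $k^2$. Let $\phi>0$ be the eigenfunction. By Green's formula, every solution satisfies $\int_{\partial B}u\,\partial_\nu\phi=0$. Since $\partial_\nu\phi<0$, the function $u$ has a zero on $\partial B$.

\emph{Step 3: proof of (2).} For $1\le m\le d-1$, the domain $\Omega$ contains a smooth compact set $K$ diffeomorphic to the product of the torus $\mathbb T^m$ and a closed ball of dimension $d-m$. Let $X_1,\dots,X_m$ be the angular vector fields on $K$. In each of the following cases we suppose that $u\in\E_n(K)$.

If $n\le d-1$, take $m=n$ and $\zeta(v)=(X_1v,\dots,X_nv)$. At a maximum point of $u_1$ on one of the tori, the first row of $Z_u$ vanishes. This is a contradiction.

If $n=d\ge3$, take $m=d-1$ and $\zeta(v)=(v,X_1v,\dots,X_{d-1}v)$. Then $u/|u|$ restricts to a local diffeomorphism from $\mathbb T^{d-1}$ to $\mathbb S^{d-1}$, that is, to a covering. This is impossible, because the sphere is simply connected and the torus is not.

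If $n=d=2$, let $(s,t)\in\mathbb T^1\times[0,1]$ be coordinates on $K$. Take $\zeta(v)=(v,Xv)$, with $X=\cos(\pi t)\partial_s+\sin(\pi t)\partial_t$. Then $U=u_1+\mathrm iu_2$ has no zeros, and $X\arg U=\det Z_u/|U|^2$ has a strict constant sign. The winding numbers of $s\mapsto U(s,0)$ and $s\mapsto U(s,1)$ are therefore non-zero and of opposite signs. But these two loops are homotopic in $\mathbb C\setminus\{0\}$. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

We work with an exponent $\beta\in(0,1)$ for which
\begin{equation}\label{eq:beta}
|\zeta(v)(y)|\le C\|v\|_{\HK}|x-y|^\beta\quad\text{if }v\in\HK,\ x,y\in K\text{ and }\zeta(v)(x)=0.
\end{equation}
This always holds with $\beta=\alpha$; larger exponents will be used in section~\ref{sec:standard}. We say that a finite dimensional subspace $V\subseteq\HK$ is \emph{ample} if $\{\zeta(v)(x):v\in V\}=\R^n$ for all $x\in K$. If $\mathcal C(K)=K$, every dense subspace of $\HK$ contains an ample subspace. Indeed, its image under $v\mapsto\zeta(v)(x)$ is dense in $\R^n$, hence equal to $\R^n$, and one concludes by continuity and compactness.

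The following lemma replaces the successive projections of \cite{AC,GW} with a single dimension count. Its conclusion is prevalence in the sense of \cite{HSY}.

\begin{lem}\label{lem:count}
Assume \eqref{eq:beta}, let $V$ be ample and let $N\ge n+[d/\beta]$. For every $u\in\HK^N$, we have $u+v\in\E_N(K)$ for almost every $v\in V^N$.
\end{lem}

\begin{proof}
We can cover $K$ with finitely many compact sets $K'\subseteq K$, for each of which there is $\phi=(\phi_1,\dots,\phi_n)\in V^n$ with $Z_\phi$ invertible on $K'$. It suffices to treat one such set. The exceptional $v$ form a closed set. By Fubini's theorem, it is thus enough to show that for every $u\in\HK^N$ and almost every $T\in\R^{N\times n}$ the matrix
\[
Z_{u+T\phi}(x)Z_\phi(x)^{-1}=G(x)+T,\qquad G:=Z_uZ_\phi^{-1},
\]
has rank $n$ for all $x\in K'$.

For $x\in K'$, the components of $w=u-G(x)\phi$ are bounded in $\HK$ uniformly in $x$, and $Z_w(x)=0$. Since $G(y)-G(x)=Z_w(y)Z_\phi(y)^{-1}$, it follows from \eqref{eq:beta} that $G$ is $\beta$-H\"older continuous on $K'$. Hence, for $r\in(0,1)$, the set $G(K')$ is covered by $Cr^{-d/\beta}$ balls of radius $r$.

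In an $N\times n$ matrix of rank less than $n$, some column is a combination of the others with coefficients in $[-1,1]$. A bounded set $\mathcal R$ of such matrices is therefore contained in $n$ Lipschitz images of a cube of dimension $(N+1)(n-1)$. It is covered by $Cr^{-(N+1)(n-1)}$ balls of radius $r$. Thus the outer measure of $\mathcal R-G(K')$ is at most
\[
Cr^{Nn-(N+1)(n-1)-d/\beta}=Cr^{N-n+1-d/\beta}.
\]
The exponent is positive, so $\mathcal R-G(K')$ is a null set. The exceptional matrices $T$ lie in a countable union of such sets.
\end{proof}

For the converse we need a space-filling map.

\begin{lem}\label{lem:peano}
Let $m=[d/\alpha]$. There is a map of class $C^{0,\alpha}$ from $K$ onto the unit sphere $\mathbb S^m\subseteq\R^{m+1}$.
\end{lem}

\begin{proof}
It is enough to find an $\alpha$-H\"older map from a subset of $[0,1]^d$ onto $[0,1]^m$. We can then move this subset into $K$ by a similarity, extend each component of the map to $K$ with the same exponent, and compose with a Lipschitz map $\R^m\to\mathbb S^m$ that sends $[0,1]^m$ onto the sphere.

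Suppose that $m\alpha<d$. Let $p$ be a large integer and $r=p^{-1/\alpha}$. Since $p^m=o(r^{-d})$, the cube $[0,1]^d$ contains $p^m$ disjoint closed cubes of side $r$. Iterating this pattern gives a Cantor set, whose points are coded by the sequences in $\{0,\dots,p-1\}^m$. Send each point to the element of $[0,1]^m$ that has the same sequence as its digits in base $p$. If two codes agree in exactly their first $k$ places, the points are at distance at least $c_0r^k$, with $c_0>0$ fixed. Their images are at distance at most $\sqrt m\,p^{-k}=\sqrt m\,r^{\alpha k}$. The map is therefore $\alpha$-H\"older, and it is onto.

If $m\alpha=d$, we use the theorem of Badger and Palmer \cite{BP}: for all integers $1\le d<m$ there is a $(d/m)$-H\"older map from $[0,1]^d$ onto $[0,1]^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1: density.} Apply Lemma~\ref{lem:count} with $\beta=\alpha$, and take $v$ arbitrarily small.

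\emph{Step 2: optimality.} Let $\psi\colon K\to\mathbb S^m$ be given by Lemma~\ref{lem:peano}. The harmonic polynomials form an infinite dimensional subspace of $C^{\ell,\alpha}(K)$. Hence there is a continuous linear map
\[
(\Lambda',\Lambda'')\colon C^{\ell,\alpha}(K)\to\R^{m+1}\times\R^{n-1}
\]
that is surjective on $\HK$. Define
\[
\zeta(v)(x)=(\psi(x)\cdot\Lambda'v,\ \Lambda''v).
\]
Since $\psi$ does not vanish, $\mathcal C(K)=K$. Let $u\in\HK^N$ with $N<n+m$. There is a non-zero vector $(\xi',\xi'')$ orthogonal to all the vectors $(\Lambda'u_j,\Lambda''u_j)$. If $\xi'=0$, then $(0,\xi'')$ is in the kernel of $Z_u(x)$ for every $x$. Otherwise we normalise so that $|\xi'|=1$, and choose $x$ with $\psi(x)=\xi'$. Then $(1,\xi'')$ is in the kernel of $Z_u(x)$. In both cases $u\notin\E_N(K)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:standard}}\label{sec:standard}

The gradient of a solution is in general no better than $C^{0,\alpha}$, but it decays almost linearly from its zeros. We prove this by a standard compactness iteration.

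\begin{lem}\label{lem:decay}
Under the assumptions of Theorem~\ref{thm:standard}, \eqref{eq:beta} holds for every $\beta<1$.
\end{lem}

\begin{proof}
Let $\|v\|_{\HK}\le1$ and $\zeta(v)(x)=0$. By \eqref{eq:interior}, $v$ is bounded in $C^1$ in a fixed neighbourhood of $K$. This settles the case $\zeta(v)=v$. In the other two cases, $w=v-v(x)$ satisfies $Jw(x)=0$ and $Lw=g$, with $g$ bounded by a constant. Indeed, $g=v(x)(\dv b-q)$ for the Jacobian, and $g=0$ for the augmented Jacobian. It suffices to prove that $|Jw(y)|\le C|y-x|^\beta$ for $y$ in a ball of fixed radius around $x$.

We claim that there are $\theta\in(0,1/4)$ and $r_0>0$ with the following property. If $x\in K$, $r\le r_0$, $Jw(x)=0$, and
\[
|Lw|\le1,\qquad|w|\le r^{1+\beta}\quad\text{in }B(x,r),
\]
then $|w|\le(\theta r)^{1+\beta}$ in $B(x,\theta r)$.

To choose $\theta$, let $x_*\in K$, and let $W$ solve $\dv(a(x_*)\nabla W)=0$ in $B(0,1/2)$, with $|W|\le1$ and $JW(0)=0$. Then $|W(y)|\le C_0|y|^2$ in $B(0,1/4)$, with $C_0$ independent of $x_*$. Fix $\theta$ with $C_0\theta^2<\theta^{1+\beta}$. If no $r_0$ works, there are counterexamples $w_k$ with $x_k\to x_*$ and $r_k\to0$. Consider
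\[
W_k(y)=r_k^{-1-\beta}w_k(x_k+r_ky).
\]
These functions are bounded by $1$ in $B(0,1)$, and their rescaled equations have right-hand sides bounded by $r_k^{1-\beta}$. By the interior $C^{1,\alpha}$ estimate, a subsequence converges in $C^1(\overline{B(0,1/2)})$ to a function $W$ as above. But $\sup_{B(0,\theta)}|W_k|>\theta^{1+\beta}$ for all $k$, which contradicts the choice of $\theta$. The claim is proved.

We may decrease $r_0$ so that the balls $B(x,r_0)$ lie in the fixed neighbourhood of $K$. Dividing $w$ by a constant and iterating the claim, we get $|w|\le Cr^{1+\beta}$ in $B(x,r)$ for all $r\le r_0$. Then \eqref{eq:interior} gives $|\nabla w|\le Cr^\beta$ in $B(x,r/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
\emph{Step 1: density for $N\ge d+n$.} By Theorem~\ref{thm:exist}, $\mathcal C(K)=K$. Choose $\beta\in(\frac d{d+1},1)$, so that $[d/\beta]=d$, and apply Lemmata~\ref{lem:decay} and~\ref{lem:count}.

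\emph{Step 2: solutions close to harmonic polynomials.} Let $x_0$ be an interior point of $K$. We use the variable $y$ defined by $x=x_0+ra(x_0)^{1/2}y$, and write $B_s=\{|y|<s\}$. In this variable $r^2L$ becomes an operator $L_r$, whose coefficients converge to those of $-\Delta$ on $B_3$ as $r\to0$. The convergence is in $C^{0,\alpha}$ for $a$ and $b$, and in $L^\infty$ for $c$ and $q$.

Let $p(y)$ be a harmonic polynomial. Then $L_rp=\dv F_r+g_r$, where $F_r\to0$ in $C^{0,\alpha}$ and $g_r\to0$ in $L^\infty$. For small $r$ the operator $L_r$ is uniformly coercive on $H^1_0(B_3)$. The solution of $L_rv=0$ equal to $p$ on $\partial B_3$ therefore converges to $p$ in $H^1(B_3)$, and by \eqref{eq:interior} in $C^1(\overline{B_1})$. We now apply Lemma~\ref{lem:runge} with $E=\overline{B_2}$. It follows that, given harmonic polynomials $p_1,\dots,p_N$ and $\delta>0$, the open set
\[
\mathcal U=\{u\in\HK^N:\|u_j-p_j\|_{C^1(\overline{B_1})}<\delta\text{ for all }j\}
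\]
is non-empty for small $r$. The norms are taken in the variable $y$. For the three constraints, this change of variable does not affect the rank of $Z_u$.

\emph{Step 3: no density for $N<d+n$.} We choose the polynomials so that $\mathcal U\cap\E_N(K)=\emptyset$ for small $\delta$. We may assume that $N=d+n-1$, since discarding solutions does not increase the rank. Let $Q_i=y_iy_d$ for $i<d$ and $Q_d=(y_d^2-y_1^2)/2$. These polynomials are harmonic, and $\partial_dQ_i=y_i$. We take $p=(p_1,\dots,p_N)$ to be
\begin{itemize}
\item $(y_1,\dots,y_d)$ if $\zeta(v)=v$;
\item $(y_1,\dots,y_{d-1},Q_1,\dots,Q_d)$ if $\zeta(v)=\nabla v$;
\item $(1,y_1,\dots,y_{d-1},Q_1,\dots,Q_d)$ if $\zeta(v)=(v,\nabla v)$.
\end{itemize}
In each case the upper left block of $Z_p(y)$ of size $n-1$ is invertible, and the last column is $(0,\dots,0,y_1,\dots,y_d)^T$.

Let $u\in\mathcal U$. If $\delta$ is small, there is a continuous map $\xi\colon\overline{B_1}\to\R^n$, with $\xi_n=1$ and $|\xi-e_n|\le C\delta$, such that the first $n-1$ components of $Z_u(y)\xi(y)$ vanish. The last $d$ components form a continuous map $\Phi\colon\overline{B_1}\to\R^d$ with $|\Phi(y)-y|\le C\delta\le1$. By Brouwer's theorem, $y\mapsto y-\Phi(y)$ has a fixed point. At that point $Z_u\xi=0$, so $u\notin\E_N(K)$.
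\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
The law of $(g_1,\dots,g_N)$ gives positive mass to every non-empty open subset of $H^{1/2}(\partial\Omega)^N$. Together with Theorems~\ref{thm:exist} and~\ref{thm:standard}, this proves (1) and the necessity in (3).

The solutions $u^{\varphi_k}$ span a dense subspace of $\HK$. Hence the span $V$ of the first $M$ of them is ample for some $M$. Condition on the variables $\xi_{jk}$ with $k>M$. Then $(u^{g_1},\dots,u^{g_N})=u+v$, where $u$ is fixed and $v$ has a density on $V^N$. Lemma~\ref{lem:count} with $\beta=\alpha$ gives (2). The same lemma with $\beta\in(\frac d{d+1},1)$, which is allowed by Lemma~\ref{lem:decay}, gives the sufficiency in (3).
\end{proof}

\end{document}
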